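\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\dist}{dist}

\title{A quasi-polynomial bound for forcing\\ $k$ vertices of maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We show that deleting at most $k^{O(\log k)}\sqrt{\Delta}$ vertices from any graph with at least $R(k,k)$ vertices and maximum degree $\Delta$ can leave $k$ vertices of maximum degree. The previous coefficient of $\sqrt\Delta$, due to Liu and Zeng, was of tower type in $k$. We also show that every graph on $k^{O(\log k)}$ vertices has an induced subgraph with $k$ vertices of maximum degree, and that $k^{O(\log k)}$ deletions force $k$ equal degrees.
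\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. A graph with at least two vertices has two of the same degree, but it need not have three. Caro, Shapira and Yuster~\cite{CSY} showed that longer repetitions are cheap to force: there is a least integer $C(k)$ such that at most $C(k)$ deletions from any $n$-vertex graph produce $\min\{k,n-C(k)\}$ vertices of one degree. They proved $\Omega(k\log k)\le C(k)\le(8k)^k$ and raised the problem of closing this gap.

Repeating the maximum degree costs more. For a graph $G$ with at least $R(k,k)$ vertices, write $f_k(G)$ for the least number of deletions after which $k$ vertices have maximum degree. Caro and Yuster~\cite{CY10} conjectured that $f_k(G)=O_k(\sqrt{|V(G)|})$. Caro, Lauri and Zarb~\cite{CLZ} asked for $O_k(\sqrt{\Delta(G)})$ and gave examples that need $\Omega(k\sqrt{\Delta(G)})$ deletions. After an approximate version by Gir\~ao and Popielarz~\cite{GP}, both conjectures were settled by Liu and Zeng.

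\begin{theorem}[Liu and Zeng \cite{LZ}]
For each $k\ge2$ there is an $A_k$ such that $f_k(G)\le A_k\sqrt{\Delta(G)}$ whenever $|V(G)|\ge R(k,k)$.
\end{theorem}

Their $A_k$ comes from $2k-2$ nested hypergraph Ramsey numbers of uniformity up to $k$, so it is of tower type. Even for very large $\Delta(G)$, their argument gives the coefficient $k^{(1/2+o(1))k}$. We obtain a quasi-polynomial coefficient for all $\Delta(G)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that
$f_k(G)\le k^{c\log k}\sqrt{\Delta(G)}$
for all $k\ge2$ and all graphs $G$ with at least $R(k,k)$ vertices.
\end{theorem}

Let $h(k)$ be the largest order of a graph in which no induced subgraph has $k$ vertices of maximum degree. Caro and Yuster~\cite{CY20} studied $h(k)$ as a relaxation of the Erd\H os--Fajtlowicz--Staton problem on regular induced subgraphs, and recorded the bounds $\Omega(k^{3/2}/\sqrt{\log k})\le h(k)<R(k,k)$. To our knowledge, no subexponential upper bound was known for $h(k)$ or for $C(k)$.

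\begin{theorem}\label{thm:second}
We have $h(k)\le k^{O(\log k)}$ and $C(k)\le k^{O(\log k)}$.
\end{theorem}

We have not been able to decide whether these three bounds can be made polynomial in $k$. Our losses are polynomial except in two doubling arguments, in Lemmas~\ref{lem:far} and~\ref{lem:h}.

The proof first sets aside many vertices whose degrees are close together and far above those of the remaining graph. For this we combine the subgraphs with fewest edges used in~\cite{LZ} with a theorem on maximum cuts~\cite{JMTZ}. We then equalize $k$ of these vertices by linear algebra, in place of Ramsey's theorem. Zero-sum sequences were first applied to such problems in~\cite{CSY}.

As in~\cite{LZ}, it is easier to work with graphs of every order. A set $W\subseteq V(G)$ is \emph{good} if at least $k$ vertices of $G[W]$ have degree $\Delta(G[W])$. Let $s_k(G)$ be the least value of $|V(G)\setminus W|$ over sets $W$ that are good or have fewer than $k$ elements. A graph with at least $R(k,k)$ vertices has a good $k$-set, so for it $s_k(G)=f_k(G)$. We prove Theorem~\ref{thm:main} for $s_k(G)$, with no condition on $|V(G)|$.

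\paragraph{Notation.}
We write $N(v)$ for the neighborhood of $v$ and $a_v$ for its indicator function. For a vertex set $S$, let $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$, and let $e(S)$ count the edges inside $S$. For a real function $u$ on the vertices, $d_u(v)=\sum_{x\in N(v)}u(x)$. A function \emph{varies by at most $b$} on a set if any two of its values there differ by at most $b$. A vector $\alpha\in\mathbb R^X$ is \emph{balanced} if it is nonzero and its coordinates sum to zero. In that case $|\langle\alpha,f\rangle|\le b\|\alpha\|_1$ whenever $f$ varies by at most $b$ on $X$, and $\alpha$ has coordinates of both signs with absolute value at least $\|\alpha\|_1/(2|X|)$. Logarithms without a base are natural.

\section{Proof of the Main Theorem}

Until the two final proofs, $k$ exceeds an absolute constant $k_0$, chosen after all other constants. We let $K$ be the power of two with $k^{13}\le K<2k^{13}$. Three known results are needed. The first is the case $\delta=1/4$ of \cite[Theorem~1.3]{JMTZ}.

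\begin{lemma}[Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}]\label{lem:cut}
There is an $\varepsilon\in(0,1/2)$ such that, for large $m$, every graph with $m$ edges and no clique of size $m^{1/4}$ has a cut with at least $m/2+m^{1/2+\varepsilon}$ edges.
\end{lemma}

\begin{lemma}[Olson \cite{Olson}]\label{lem:olson}
For a prime $p$, every sequence of more than $d(p-1)$ vectors in $\mathbb F_p^d$ has a nonempty subsequence with sum zero.
\end{lemma}

\begin{lemma}[Erd\H os and Rado \cite{ER}]\label{lem:sun}
Among more than $t!(r-1)^t$ distinct sets of size $t$, there are $r$ whose pairwise intersections all coincide.
\end{lemma}

The next lemma is the usual maximum-volume argument behind Auerbach bases.

\begin{lemma}\label{lem:volume}
Let $\mathcal F$ be a compact subset of a Euclidean space, let $t$ be a positive integer and let $\eta>0$. Then one of the following holds.
\begin{itemize}
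\item[(i)] Some $f_1,\dots,f_t\in\mathcal F$ satisfy $\|\sum_i z_if_i\|\ge\eta\|z\|_\infty$ for all $z\in\mathbb R^t$.
\item[(ii)] There are $f_1,\dots,f_j\in\mathcal F$, with $0\le j<t$, such that the orthogonal projection of each $f\in\mathcal F$ onto their span is within $\eta$ of $f$ and has the form $\sum_i z_if_i$ with all $|z_i|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $0\le j\le t$ and $f_1,\dots,f_j$ to maximize $\eta^{-j}$ times the volume of the parallelepiped they span. Omitting $f_i$ shows that it has distance at least $\eta$ from the span of the others, which gives (i) if $j=t$. If $j<t$, adding $f$ shows that it is within $\eta$ of the span. Replacing $f_i$ by $f$ multiplies the volume by at least $|z_i|$, so (ii) holds.
\end{proof}

\begin{lemma}\label{lem:half}
Let $G$ have an even number $\ell$ of vertices, $e$ edges, and a cut with $e/2+\sigma$ edges, where $\sigma\ge0$. Let $m_j$ be the least number of edges inside a $j$-set. Then $m_j\le(j/\ell)^2e$ for $j\le\ell$, and $m_j\le(j/\ell)^2(e-\sigma/2)$ for $j\le\ell/2$.
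\end{lemma}

\begin{proof}
By passing to random subsets, it suffices to show $m_{\ell/2}\le e/4-\sigma/8$. Let $A$ be the adjacency matrix and $A'=A-(2e/\ell^2)\mathbf1\mathbf1^{T}$, so that $\mathbf1^TA'\mathbf1=0$. Write the $\pm1$ vector of the cut as $y+b\mathbf1$, with $y\perp\mathbf1$ and $|b|\le1$. Put $a=y^TA'\mathbf1$. Then $y^TA'y+2ab\le-4\sigma$. For one choice of sign, the vector $u=\mathbf1/2\pm y/4\in[0,1]^\ell$ satisfies
\[
u^TA'u\le-\frac{|a|}4+\frac{2|a|-4\sigma}{16}\le-\frac\sigma4,
\]
and hence $\frac12u^TAu\le e/4-\sigma/8$. This quadratic form is concave when weight is shifted between two coordinates. We can therefore turn $u$ into a $0/1$ vector with sum $\ell/2$ without increasing it.
\end{proof}

For positive integers $M$ and $w$, an \emph{$(M,w)$-pair} consists of disjoint vertex sets $S,Y$ such that $|Y|=M$, the function $d_S$ varies by at most $w$ on $Y$, and
\[
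d_S(y)\ge\Delta(G[S])+Mw\qquad\text{for all }y\in Y.
\]
In particular $|S|\ge Mw$. The pair is \emph{solvable} if there is a set $W\subseteq S\cup Y$, with $|S\setminus W|\le Mw$, such that $k$ vertices of $Y\cap W$ have maximum degree in $G[W]$. We first show that pairs exist. The counting of heights and the final step with a clique are adapted from~\cite{LZ}.

\begin{lemma}\label{lem:pair}
There is an absolute constant $c_1$ with the following property. If $M\ge k$, $\Delta=\Delta(G)\ge1$ and $s_k(G)>r:=M^{c_1}\sqrt\Delta$, then $G$ has an $(M,w)$-pair $(S,Y)$ with $|V(G)\setminus S|+Mw\le r$.
\end{lemma}

\begin{proof}
Suppose not. Put $V=V(G)$, $r_0=\lceil\sqrt\Delta\rceil$, $\ell=(2M)^{c_0}$ and $b=\ell^3$, where $c_0$ is a large absolute integer and $c_1$ is large in terms of $c_0$. A set omitting at most $r$ vertices has at least $k$ elements and is not good.

The \emph{height} of $v\notin S$ over $S$ is $d_S(v)-\Delta(G[S])$. Let $|V\setminus S|\le r/2$. If $1\le w\le r/(2M)$ is an integer and $a\ge Mw$, then fewer than $M$ vertices have height in $[a,a+w]$. Cover $[Mw,2Mw]$ by $M$ such intervals for $w=1,2,4,\dots$. It follows that, for $M\le H\le r/2$,
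\begin{equation}\label{eq:heights}
\text{at most $M^2\log_2H$ vertices have height in $[M,H]$.}
\end{equation}
Take $H=Mr_0$ and cover the larger heights by $r_0$ intervals of length $r_0$. We find that fewer than $J=2M^3r_0$ vertices have height at least $M$.

Starting from $V$, repeatedly delete at most $b$ vertices so as to lower the maximum degree by at least $b+M$. A vertex of maximum degree before a step must be deleted in that step, and it has height at least $M$ from then on. So the process stops in fewer than $J$ steps, at a set $S_0$. If $S\subseteq S_0$ and $|S_0\setminus S|\le b$, then all vertices of $S_0\setminus S$ have height less than $2b$ over $S$. By \eqref{eq:heights}, at most $E=M^2\log_2(2b)$ of them have height at least $M$.

For $1\le i\le\ell+1$, obtain $S_i$ from $S_{i-1}$ by deleting an $\ell$-set $D_i$ so that $e(S_i)$ is as small as possible. Let a maximum cut of $G[D_i]$ have $e(D_i)/2+\sigma_i$ edges, and put $L=\ell(M+E)\log\ell$.

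\begin{claim}\label{cl:decrease}
For $1\le i\le\ell$ we have
$\max\{e(D_{i+1}),\ell^2/(3k)\}\le e(D_i)-\sigma_i/4+L$.
\end{claim}

\begin{proof}
Let $H_0=S_i$, and obtain $H_{j+1}$ by deleting a vertex of maximum degree from $H_j$. Write $x_j=\Delta(G[H_j])$ and $\bar x_j=(x_0+\dots+x_{j-1})/j$, so that $e(S_i)=e(H_j)+j\bar x_j$.

For $1\le j<\ell$, take a $j$-set in $D_i$ with the least number $m_j$ of edges. Replace its vertices of height at least $M$ over $H_j$ by vertices of $S_{i-1}\setminus H_j$ of height less than $M$. There are enough of these, since $\ell\ge E$. The resulting $j$-set $W$ has $e(W)\le m_j+Ej$. By the choice of $S_i$ we have $e(H_j\cup W)\ge e(S_i)$, so $j\bar x_j\le j(x_j+M)+m_j+Ej$. Hence
\[
\bar x_j-\bar x_{j+1}=\frac{\bar x_j-x_j}{j+1}\le\frac{M+E}{j+1}+\frac{m_j}{j(j+1)}.
\]
Summing and using Lemma~\ref{lem:half} gives $\ell(x_0-\bar x_\ell)\le e(D_i)-\sigma_i/4+L$.

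It remains to bound the left side from below. The choice of $S_{i+1}$ gives
\[
\ell\bar x_\ell\le e(S_i)-e(S_{i+1})\le\ell x_0-e(D_{i+1}).
\]
Also, no $H_j$ is good, so no value occurs $k$ times among the $x_j$. Thus $x_j\le x_0-\lfloor j/k\rfloor$, and $\ell(x_0-\bar x_\ell)\ge\ell^2/(3k)$.
\end{proof}

Since $e(D_1)<\ell^2$ and $L\ge\ell$, some $i\le\ell$ has $\sigma_i\le8L$. The claim also gives $e(D_i)\ge\ell^2/(4k)$. As $L=O(\ell M^2\log^2\ell)$ and $c_0$ is large, Lemma~\ref{lem:cut} yields a clique of size at least $E+kM$ in $D_i$.

Exchanging $v\in D_i$ with $u\in S_i$ shows that $d_{S_i}(v)\ge d_{S_i}(u)$, strictly so if $uv$ is an edge. In particular the heights in $D_i$ over $S_i$ are nonnegative. Hence the clique contains a $k$-set $X$ on which $d_{S_i}$ has a constant value $a$. In $G[S_i\cup X]$, the vertices of $X$ have degree $a+k-1$. A vertex of $S_i$ has degree at most $a$ if it has no neighbor in $X$, and at most $a-1+k$ otherwise. So $S_i\cup X$ is good, a contradiction.
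\end{proof}

Our next task is to show that every pair with $M$ large is solvable. We will delete and add vertices fractionally. For disjoint vertex sets $S$ and $Z$, an \emph{$(S,Z)$-move} is a function $u$ with values in $[-1,0]$ on $S$, in $[0,1]$ on $Z$, and zero elsewhere. Its \emph{size} is $\|u\|_1$. Moves are rounded in the manner of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:round}
Let $u$ be an $(S,Z)$-move and let $X_0\subseteq X$ be vertex sets with $m=|X_0|\ge3$. There is an integer $(S,Z)$-move $u'$, of size at most $\|u\|_1+|X|+1$, such that $|d_{u'}-d_u|$ is at most $|X|+1$ on $X$ and at most $\sqrt{m\log m}$ on $X_0$.
\end{lemma}

\begin{proof}
Pass to an extreme point of the polytope of moves with the same size and the same values of $d_u$ on $X$. It has at most $|X|+1$ fractional coordinates, and we fix all the others. Next pass to an extreme point preserving $d_u$ on $X_0$. Round its at most $m$ fractional coordinates independently and without bias. By Hoeffding's inequality, the bound fails at a given vertex of $X_0$ with probability at most $2/m^2$.
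\end{proof}

A set $X$ disjoint from $S\cup Z$ is \emph{$(T,\lambda)$-controlled by $(S,Z)$} if, for every balanced $\alpha\in\mathbb R^X$, some $(S,Z)$-move $u$ of size at most $T$ has $\langle\alpha,d_u\rangle\ge\lambda\|\alpha\|_1$. By the separating hyperplane theorem, each $z\in[-\lambda,\lambda]^X$ then differs by a constant on $X$ from $d_u$, for some move $u$ of size at most $T$.

\begin{lemma}\label{lem:finish}
Let a $K$-set $X$ be $(T,\lambda)$-controlled by $(S,Z)$, and put $p=\min_Xd_S$. Suppose that $d_S$ varies by at most $\lambda-5K$ on $X$, and that $d_S\le p-5(T+K)$ on $S\cup Z$. Then there is a set $W\subseteq S\cup Z\cup X$, with $|S\setminus W|\le T+2K$, such that $k$ vertices of $X\cap W$ have maximum degree in $G[W]$.
\end{lemma}

\begin{proof}
Put $m=k^3$. Fix $m$ disjoint blocks of size $m^3+1$ in $X$, and form $X_0$ by choosing one vertex from each, uniformly and independently. We want, for each $x\in X_0$, disjoint sets $P_x,Q_x$ in the rest of its block such that
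\begin{equation}\label{eq:swap}
a_x+d_{P_x}=d_{Q_x}\qquad\text{on }X_0\setminus\{x\}.
\end{equation}
Condition on $X_0\setminus\{x\}$, and view the vertices in the block of $x$ as vectors in $\{0,1\}^{m-1}$. Take a maximal subfamily with distinct subset sums. Its size $d$ satisfies $2^d\le(d+1)^{m-1}$, so $d<m^2$. Every vertex of the block outside this subfamily admits a relation \eqref{eq:swap}. Thus $x$ fails with probability less than $1/m$, and we can fix $X_0$ with no failures.

Let $X_1=X_0\cup\bigcup_xP_x$. By control, there are a move $u$ of size at most $T$ and a number $p_0$ such that
\[
d_S+d_u+d_{X_1}=p_0\ \text{ on }X_0,\qquad d_S+d_u=p_0-5K\ \text{ on }X\setminus X_0.
\]
Round $u$ by Lemma~\ref{lem:round} and apply it to $S$. We obtain $S'\subseteq S\cup Z$ with $|S\triangle S'|\le T+K+1$. The degrees of $X_0$ in $G[S'\cup X_1]$ take at most $2\sqrt{m\log m}+1\le k^2$ values. So some $k$-set $X_2\subseteq X_0$ has a common degree $p'\ge p_0-K$.

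Form $W$ from $S'\cup X_1$ by replacing $\{x\}\cup P_x$ with $Q_x$ for every $x\in X_0\setminus X_2$. By \eqref{eq:swap}, the vertices of $X_2$ keep degree $p'$. The other vertices of $X\cap W$ lie outside $X_0$ and have degree at most $p_0-3K+1<p'$. Vertices of $S'$ have degree at most $p-4T-3K+1$, whereas $p'\ge p-T-K-1$.
\end{proof}

A \emph{$T$-measure} is a probability measure on vertices that gives each vertex mass at most $1/T$. The $T$-measures on a given set form a polytope. For a measure $\mu$, write
\[
f_\mu(y)=\mu(N(y)),\qquad\rho_\mu(x,y)=\mu(N(x)\triangle N(y)).
\]
The next lemma is the core of the proof. It solves pairs with well-separated neighborhoods at polynomial cost.

\begin{lemma}\label{lem:separated}
There is an absolute positive integer $c_2$ with the following property. Let $\kappa\ge k$ be an integer and let $(S,Y)$ be an $(M,w)$-pair with $M\ge\kappa^{c_2}$. If some $Mw$-measure $\mu$ on $S$ has $\rho_\mu(x,y)\ge1/\kappa$ for all distinct $x,y\in Y$, then the pair is solvable.
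\end{lemma}

\begin{proof}
Choose integer powers of $\kappa$, in the order
\[
B\ll t\ll\beta^{-1}\ll\eta^{-1}\ll\theta^{-1}\ll q,
\]
each exponent being an absolute constant that is large in terms of the earlier ones. Note that $K\le2\kappa^{13}$. Choose $c_2$ so that $M\ge q^5$, and suppose that the pair is not solvable. Fix a $q$-set $Y_0\subseteq Y$ on which $f_\mu$ varies by at most $1/q$, and put $T_0=qw$. Lemma~\ref{lem:finish} shows that
\begin{equation}\label{eq:nocontrol}
\text{no $K$-subset of $Y_0$ is $(BT_0,\eta^5T_0)$-controlled by $(S,\varnothing)$.}
\end{equation}

We record a computation used twice below. Suppose that $\nu$ is a probability measure and that a $K$-set $X$ satisfies $\|\sum_{x\in X}\alpha_xa_x\|_{L^2(\nu)}\ge\eta^2\|\alpha\|_\infty$ for all $\alpha$. For $\alpha\ne0$, put $g=\sum_x\alpha_xa_x/\|\alpha\|_1$. Then $|g|\le1$ and
\begin{equation}\label{eq:g}
\sum_{x\in X}\alpha_x\langle g,a_x\rangle_\nu=\|\alpha\|_1\|g\|_{L^2(\nu)}^2\ge\eta^4K^{-2}\|\alpha\|_1.
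\end{equation}

\begin{claim}\label{cl:signal}
There is a map $\phi:Y_0\to[0,1]^K$, with $\|\phi(x)-\phi(y)\|_2\ge1/(4\kappa K)$ for $x\ne y$, that has the following property. Call $\psi=\langle b,\phi\rangle$ a \emph{signal} if $\|b\|_1\le B$. Let $\psi$ be a signal, let $0<T\le q^3w$, and let $S'\subseteq S$ with $|S\setminus S'|\le q^3w$. Then some $(S',\varnothing)$-move $u\ge-1/2$ of size at most $2BT$ is such that $d_u-T\psi$ varies by at most $3BT/q$ on $Y_0$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:volume} to $\{a_y:y\in Y_0\}\subseteq L^2(\mu)$ with parameters $K,\eta^2$. In case (i), by \eqref{eq:g}, the moves $-T_0(1-g)\mu$ contradict \eqref{eq:nocontrol}. So case (ii) holds, with vectors $a_{x_1},\dots,a_{x_j}$. Put $\phi_i(y)=\langle a_{x_i},a_y\rangle_\mu$ for $i\le j$, and $\phi_i=0$ for $i>j$. The vector $a_x-a_y$ is within $2\eta^2$ of a combination of the $a_{x_i}$ with coefficients in $[-2,2]$. For $x\ne y$, this gives
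\[
1/\kappa\le\|a_x-a_y\|_{L^2(\mu)}^2\le2\|\phi(x)-\phi(y)\|_1+2\eta^2,
\]
and the separation follows. For a signal $\psi=\langle b,\phi\rangle$, the move $u=-T(B-\sum_{i\le j}b_ia_{x_i})\mu$ has $d_u=T\psi-TBf_\mu$. Restrict it to $S'$ and use $\mu(S\setminus S')\le1/q$.
\end{proof}

Call a nonempty set $Y'$ \emph{$(t',\xi)$-wide for $\nu$} if, for every subspace $E\subseteq L^2(\nu)$ of dimension at most $t'$, the average of $\dist(a_y,E)^2$ over $y\in Y'$ is at least $\xi$. A random signal lets us make any given function nearly constant while keeping some width.

\begin{claim}\label{cl:slice}
Let $Y'\subseteq Y_0$ have size $n\ge\sqrt q$ and be $(t',\xi)$-wide for $\nu$, where $t'\le t$ and $\xi\ge\eta^3$. Let $s:Y'\to[0,1]$. There are a signal $\psi$, an interval $I$ of length $\theta$ and a set $Y''\subseteq Y'$ such that:
\begin{itemize}
\item[(a)] $\psi+s$ takes values in $I$ on $Y''$;
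\item[(b)] $|Y''|\ge\theta^2n$, and $Y''$ is $(t'/(3B),\xi/4)$-wide for $\nu$;
\item[(c)] at most $30\sqrt\theta\,n$ points of $Y'$ have $\psi+s$ within $\sqrt\theta$ of $I$.
\end{itemize}
\end{claim}

\begin{proof}
Let $b$ have independent centered Gaussian coordinates of standard deviation $4\kappa^2K$, and put $\psi=\langle b,\phi\rangle$. Let $\omega$ be independent and uniform in $[0,1]$. Let $Y^*$ consist of the $y\in Y'$ with $\psi(y)+s(y)+\omega\in[0,\theta]+\mathbb Z$. Each point lies in $Y^*$ with probability $\theta$. For $x\ne y$, the Gaussian $\psi(x)-\psi(y)$ has standard deviation at least $\kappa$, so its density modulo one is within $e^{-\kappa}$ of $1$. Thus both points lie in $Y^*$ with probability $(1\pm e^{-\kappa})\theta^2$. For any vectors $\Phi_y$ of norm at most one in a Euclidean space, it follows that
\[
\mathbb E\Bigl\|\frac1{\theta n}\sum_{y\in Y^*}\Phi_y-\frac1n\sum_{y\in Y'}\Phi_y\Bigr\|^2\le\frac1{\theta n}+e^{-\kappa}\le\frac{\theta^2}{16}.
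\]
Use this for $\Phi_y=1$, for $\Phi_y=\|a_y\|^2$, and for $\Phi_y=a_y\otimes a_y$ in the Hilbert--Schmidt norm. By Markov's inequality we can fix an outcome in which all three errors are at most $\theta$, $\|b\|_1\le B$, and at most $30\sqrt\theta\,n$ points have $\psi+s+\omega$ within $\sqrt\theta$ of $[0,\theta]+\mathbb Z$. In particular $|Y^*|\le2\theta n$.

Let $\dim E\le t'$. The projection $\Pi_E$ has Hilbert--Schmidt norm at most $\sqrt t$, and $\dist(a_y,E)^2=\|a_y\|^2-\langle\Pi_E,a_y\otimes a_y\rangle$. Therefore
\begin{equation}\label{eq:tail}
\sum_{y\in Y^*}\dist(a_y,E)^2\ge\theta n(\xi-\theta-\theta\sqrt t)>\tfrac34\xi\theta n.
\end{equation}
The integer part of $\psi+s+\omega$ splits $Y^*$ into at most $3B$ classes. For some class $Y''$, every subspace of dimension at most $t'/(3B)$ has total squared distance more than $\frac\xi4\max\{|Y''|,\theta n/(3B)\}$ from the vectors $a_y$, $y\in Y''$. Otherwise the sum of the best subspaces for the classes would violate \eqref{eq:tail}. Since each squared distance is at most one, this class satisfies (b). Properties (a) and (c) hold by construction.
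\end{proof}

\begin{claim}\label{cl:control}
Let $S'\subseteq S$ with $|S\setminus S'|\le q^3w$. Let $Y',Z\subseteq Y_0$ be disjoint, with $|Y'|\ge\sqrt q$. Suppose that $Y'$ is $(3BK,\eta^3)$-wide for a $T$-measure $\nu$ on $S'$ or on $Z$, where $T\le T_0$. Then some $K$-subset of $Y'$ is $(BT,\eta^5T)$-controlled by $(S',Z)$.
\end{claim}

\begin{proof}
Claim~\ref{cl:slice} with $s=f_\nu$ gives a signal $\psi$ and a $(K,\eta^3/4)$-wide set $Y''$ on which $\psi+f_\nu$ varies by at most $\theta$. Apply Lemma~\ref{lem:volume} to $\{a_y:y\in Y''\}$ with parameters $K,\eta^2$. Width excludes case (ii), so we obtain a $K$-set $X$ satisfying \eqref{eq:g}.

Given a balanced $\alpha$, take the move $\frac T4(g\pm1)\nu$, with the plus sign if $\nu$ is on $Z$ and the minus sign if it is on $S'$. Add the move of Claim~\ref{cl:signal} for $\pm\psi$ and $T/4$. The sum is an $(S',Z)$-move $u$ of size at most $BT$, and
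\[
\langle\alpha,d_u\rangle\ge\frac T4\bigl(\eta^4K^{-2}-\theta-3B/q\bigr)\|\alpha\|_1\ge\eta^5T\|\alpha\|_1.\qedhere
\]
\end{proof}

We can now equalize the degrees into $S$ exactly.

\begin{claim}\label{cl:external}
There are $S_2\subseteq S$ and $Y_3\subseteq Y_0$, with $|S\setminus S_2|\le20tq^2w$ and $|Y_3|\ge\beta^3q$, such that $d_{S_2}$ is constant on $Y_3$.
\end{claim}

\begin{proof}
Let $\mathcal F$ be the set of functions $f_\nu$ on $Y_0$, where $\nu$ is a $T_0$-measure on $S$. Give $Y_0$ the uniform probability measure, and apply Lemma~\ref{lem:volume} in $L^2(Y_0)$ with parameters $t,\eta$. Write the resulting functions as $f_i=f_{\nu_i}$.

In case (i), put $\nu=\frac1t\sum_i\nu_i$. If $E\subseteq L^2(\nu)$ has dimension less than $t$, then some function $g=\sum_iz_i\nu_i/\nu$ with $\|z\|_\infty=1$ is orthogonal to $E$. Since $|g|\le t$,
\[
\Bigl|\sum_iz_if_i(y)\Bigr|=|\langle g,a_y\rangle_\nu|\le t\dist(a_y,E).
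\]
So $Y_0$ is $(t-1,\eta^2/t^2)$-wide for $\nu$, and Claim~\ref{cl:control} contradicts \eqref{eq:nocontrol}.

Hence case (ii) holds. For $f\in L^2(Y_0)$, let $f^\perp$ be $f$ minus its projection onto the span of the $f_i$. Choose $Y_1\subseteq Y_0$, with $|Y_1|\ge\beta^2q/t$, on which $\sum_if_i$ varies by at most $\beta^2$. Call $y\in Y_1$ a \emph{peak} if $|g_y^\perp(y)|\ge\beta$ for some $g_y\in\mathcal F$.

Suppose that at least half of $Y_1$ consists of peaks. Choose a random $K$-set $X$ among at least $|Y_1|/4$ peaks for which $g_y^\perp(y)$ has the same sign. For distinct members $x,y$, the mean of $g_y^\perp(x)^2$ is at most $8t\eta^2/\beta^2$. So we can fix $X$ with $|g_y^\perp(x)|\le\beta^2$ for all distinct $x,y\in X$. Given a balanced $\alpha$, choose $y\in X$ with $\alpha_yg_y^\perp(y)\le-\beta\|\alpha\|_1/(2K)$. By (ii), the function $g_y^\perp+\sum_if_i$ is a nonnegative combination of members of $\mathcal F$ with total weight at most $2t$. Multiplied by $-T_0/(2t)$, it equals $d_u$ for an $(S,\varnothing)$-move $u$ of size at most $T_0$. Then
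\[
\langle\alpha,d_u\rangle\ge\frac{T_0}{2t}\Bigl(\frac\beta{2K}-2\beta^2\Bigr)\|\alpha\|_1,
\]
contrary to \eqref{eq:nocontrol}.

So the set $Y_2$ of non-peaks has size at least $|Y_1|/2$. For $y\in Y_2$, fewer than $T_0$ vertices $v\in S$ have $a_v^\perp(y)\ge\beta$, since the uniform measure on them would make $y$ a peak. The same holds for $a_v^\perp(y)\le-\beta$. Delete all these vertices, at most $2qT_0$ in total, to obtain $S_1$.

The adjacency matrix between $S_1$ and $Y_2$ is now entrywise within $\beta$ of a matrix of rank less than $t$. In any $3t\times3t$ submatrix, all singular values are at most $3t$, and $2t$ of them are at most $3t\beta$. Its determinant is an integer of absolute value at most $(3t)^{3t}\beta^{2t}<1$. Thus the adjacency matrix has rank less than $3t$, over $\mathbb R$ and hence over every prime field.

Choose a prime $p\in[3qT_0,6qT_0]$. Repeated use of Lemma~\ref{lem:olson} gives $S_2\subseteq S_1$, with $|S_1\setminus S_2|\le3tp$, such that $p$ divides $d_{S_2}(y)$ for all $y\in Y_2$. On $Y_2$ the function $d_{S_2}$ varies by at most $w+2qT_0+3tp\le(3t+1)p$, so it takes at most $4t$ values. Let $Y_3$ be a largest level set.
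\end{proof}

It remains to deal with the edges inside $Y_3$. Put $n=|Y_3|$, and let $\nu_3$ be the uniform measure on $Y_3$.

\begin{claim}\label{cl:internal}
The set $Y_3$ is $(t,\eta)$-wide for $\nu_3$.
\end{claim}

\begin{proof}
Otherwise there is a subspace $E$ of dimension at most $t$ such that at least $n/2$ of the vectors $a_y$, $y\in Y_3$, are within $\sqrt{2\eta}$ of $E$. For a $t$-set $W$ of such vertices, $d_W=\sum_{y\in W}a_y$ is within $t\sqrt{2\eta}$ of the ball of radius $t$ in $E$. This ball is covered by $(3/\sqrt\eta)^t$ balls of radius $t\sqrt\eta$. So at least $(n\sqrt\eta/(6t))^t$ of the sets $W$ have functions $d_W$ at pairwise distance at most $5t\sqrt\eta$.

Apply Lemma~\ref{lem:sun} with $r=\lfloor n\sqrt\eta/(6t^2)\rfloor$ and remove the common intersection. We obtain disjoint nonempty sets $W_1,\dots,W_r$, of size at most $t$, with $\|d_{W_j}-f\|\le5t\sqrt\eta$, where $f=d_{W_1}$. These functions are integer valued. Hence $d_{W_j}\ne f$ at no more than $25t^2\eta n\le300t^4\sqrt\eta\,r$ points of $Y_3$. Choose $k(kt+1)$ of the sets at random. With positive probability, $d_{W_j}=f$ on $W_i$ for all distinct chosen $i,j$.

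Some $k$ of the chosen sets have the same value of
\[
\max_{y\in W_i}\bigl((k-1)f(y)+d_{W_i}(y)\bigr)\in\{0,\dots,kt\}.
\]
Their union $W$ is good, because each of the $k$ sets contains a vertex of maximum degree in $G[W]$. Since $d_{S_2}$ is constant on $W$ and exceeds $\Delta(G[S_2])+|W|$ there, the set $S_2\cup W$ solves the pair. This is a contradiction.
\end{proof}

Apply Claim~\ref{cl:slice} to $Y_3$ with $s=0$. We obtain $\psi$, $I$ and a set $Y_4$ of size at least $\sqrt q$ that is $(t/(3B),\eta/4)$-wide for $\nu_3$. Let $Z^-$ and $Z^+$ consist of the points of $Y_3$ at which $\psi$ is more than $\sqrt\theta$ below and above $I$, respectively.

One of these two sets, call it $Z$, has $|Z|\ge\eta n/12$ and is such that $Y_4$ is $(t/(6B),\eta/12)$-wide for the uniform measure on $Z$. Indeed, otherwise take the direct sum of the best subspaces on $Z^-$ and $Z^+$. Each of $Z^-$, $Z^+$ and the remaining $30\sqrt\theta\,n$ or fewer coordinates would contribute less than $\eta/12$ to the mean squared distance in $L^2(\nu_3)$. Replacing $\psi$ by $-\psi$ if necessary, we may assume $Z=Z^-$.

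Take the $(S_2,\varnothing)$-move of Claim~\ref{cl:signal} for $\psi$ and $T=\theta^{-2/3}n$, and round it by Lemma~\ref{lem:round} with $X_0=X=Y_3$. This gives $S_3\subseteq S_2$, with $|S\setminus S_3|\le q^3w$, such that $d_{S_3}-T\psi$ varies by at most $\theta n$ on $Y_3$. Consequently $d_{S_3}$ varies by at most $2\theta^{1/3}n$ on $Y_4$, and
\[
d_{S_3}(z)\le\min_{Y_4}d_{S_3}-\tfrac12\theta^{-1/6}n\quad(z\in Z),\qquad
\Delta(G[S_3])\le\min_{Y_4}d_{S_3}-\tfrac12Mw.
\]
By Claim~\ref{cl:control} with $T=|Z|$, some $K$-subset of $Y_4$ is $(Bn,\eta^7n)$-controlled by $(S_3,Z)$. The hypotheses of Lemma~\ref{lem:finish} now hold, and it solves the pair. This contradiction proves the lemma.
\end{proof}

Next we weaken the separation hypothesis, at quasi-polynomial cost. The minimax step below is in the spirit of the low-crossing constructions of Chazelle and Welzl~\cite{CW}.

\begin{lemma}\label{lem:far}
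There is an absolute constant $c_3$ such that an $(M,w)$-pair $(S,Y)$ with $M\ge k^{c_3\log k}$ is solvable whenever $|N_S(x)\setminus N_S(y)|\ge Mw$ for all distinct $x,y\in Y$.
\end{lemma}

\begin{proof}
Put $\kappa=K^{13}$, $q=\kappa^{c_2}$, $\delta=K^{-4}$, $T=qw$ and $h=\log_2K$. Choose $c_3$ so that $M\ge q^{5h+3}$, and suppose that the pair is not solvable. By Lemma~\ref{lem:finish}, no $K$-subset of $Y$ is $(T,\delta T)$-controlled by $(S,\varnothing)$. By Lemma~\ref{lem:separated}, no $T$-measure $\mu$ on $S$ admits $q$ points of $Y$ at pairwise $\rho_\mu$-distance at least $1/\kappa$. Hence, for each such $\mu$,
\begin{equation}\label{eq:parts}
\text{$Y$ splits into at most $q$ parts of $\rho_\mu$-diameter at most $2/\kappa$.}
\end{equation}

\begin{claim}\label{cl:split}
Let $Y_0,Y_1\subseteq Y$ have size at least $q$; they may intersect. There are sets $Y_i'\subseteq Y_i$ with $|Y_i'|\ge|Y_i|/q^2$, and a set $U\subseteq S$ with $|U|\ge2K^2T$, such that each vertex of $Y_0'$ has at most $\delta|U|$ non-neighbors in $U$ and each vertex of $Y_1'$ has at most $\delta|U|$ neighbors in $U$.
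\end{claim}

\begin{proof}
Call $v\in S$ \emph{sparse} if it has fewer than $\delta|Y_0|$ neighbors in $Y_0$, \emph{dense} if it has fewer than $\delta|Y_1|$ non-neighbors in $Y_1$, and \emph{mixed} if it is neither.

Suppose that fewer than $qT$ vertices are mixed. For distinct $x\in Y_0$ and $y\in Y_1$, the set $N_S(x)\setminus N_S(y)$ has at least $3qT$ elements. So $x$ has $T$ sparse neighbors or $y$ has $T$ dense non-neighbors. It follows that all but at most one $x\in Y_0$ have the first property, or all $y\in Y_1$ have the second.

In the first case, let $\nu_x$ be uniform on $T$ sparse neighbors of $x$. Then $f_{\nu_x}(x)=1$, while $f_{\nu_x}$ has average less than $\delta$ on $Y_0$. A random choice gives a $K$-set $X$ with $\sum_{x\ne x'}f_{\nu_x}(x')\le2K^2\delta\le1/(4K)$. Given a balanced $\alpha$, choose $x$ with $\alpha_x\le-\|\alpha\|_1/(2K)$ and use the move $-T\nu_x$. This shows that $X$ is $(T,T/(4K))$-controlled, a contradiction. The second case is the same, with $1-f_{\nu_y}$ in place of $f_{\nu_x}$ and a positive coordinate of $\alpha$.

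So there is a set $U^*$ of $qT$ mixed vertices. Let $\mu$ be uniform on it. The average of $\mu(N(x)\setminus N(y))$ over $Y_0\times Y_1$ is at least $\delta^2$. The parts in \eqref{eq:parts} that meet $Y_i$ in fewer than $|Y_i|/q^2$ points cover at most a $1/q$ fraction of $Y_i$. We can therefore choose $x\in Y_0$ and $y\in Y_1$, each outside the corresponding small parts, with $\mu(N(x)\setminus N(y))\ge\delta^2/2$. Put $U=U^*\cap N(x)\setminus N(y)$. Let $Y_0'$ be the intersection of $Y_0$ with the part of $x$, and $Y_1'$ that of $Y_1$ with the part of $y$. The required bounds follow from $4/(\kappa\delta^2)\le\delta$ and $\delta^2q\ge4K^2$.
\end{proof}

A \emph{$j$-system} consists of a $2^j$-set $X\subseteq Y$ and a family $\mathcal U$ of at most $2^{j+1}-2$ subsets of $S$, subject to two conditions. Each $U\in\mathcal U$ has at least $4^{h-j}T$ vertices, all with the same neighborhood $X_U$ in $X$. For each balanced $\alpha\in\mathbb R^X$, some $U\in\mathcal U$ has $\sum_{x\in X_U}\alpha_x\ge10^{-j}\|\alpha\|_1$.

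\begin{claim}\label{cl:system}
For $0\le j\le h$, every $Y'\subseteq Y$ of size at least $q^{5j+1}$ contains the set $X$ of a $j$-system.
\end{claim}

\begin{proof}
For $j=0$ take one vertex. Assume the claim for some $j<h$, and let $|Y'|\ge q^{5j+6}$. Apply Claim~\ref{cl:split} to $(Y',Y')$, and then to the resulting two sets in reverse order. We obtain disjoint sets $Y_0,Y_1\subseteq Y'$ of size at least $q^{5j+2}$, and sets $U_0,U_1\subseteq S$ of size at least $2K^2T$. Each vertex of $Y_i$ is adjacent to all but a $\delta$ fraction of $U_i$ and to at most a $\delta$ fraction of $U_{1-i}$.

Say that a vertex \emph{splits} $X$ if it has both a neighbor and a non-neighbor in $X$. For each $T$-measure $\mu$ on $S$, some part in \eqref{eq:parts} meets $Y_i$ in at least $q^{5j+1}$ points. So $Y_i$ contains a $j$-system whose splitting vertices have $\mu$-measure at most $2K/\kappa$. By the minimax theorem, there is a distribution on the $j$-systems in $Y_i$ for which this measure has expectation at most $2K/\kappa$ for every such $\mu$.

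Sample $(X_0,\mathcal U_0)$ and $(X_1,\mathcal U_1)$ independently from these distributions. The uniform measure on any $U\in\mathcal U_i$ is a $T$-measure. Hence more than half of $U$ splits $X_{1-i}$ with probability at most $4K/\kappa$. There are at most $2K$ sets $U$, so we can fix an outcome in which this never happens. Replace each $U$ by a subset, at least a quarter as large, that is complete or anticomplete to $X_{1-i}$. For $i=0,1$, also add the set of vertices of $U_i$ that are complete to $X_i$ and anticomplete to $X_{1-i}$. It has size at least $(1-K\delta)|U_i|\ge K^2T$.

It remains to check the second condition on $X_0\cup X_1$. Let $\alpha$ be balanced with $\|\alpha\|_1=1$, and let $a$ be its sum on $X_0$. If $|a|\ge10^{-j-1}$, one of the two added sets works. Otherwise, assume by symmetry that $\alpha$ has $\ell_1$-norm at least $1/2$ on $X_0$. Subtracting $a$ from one coordinate gives a balanced vector on $X_0$ of norm at least $0.4$. The set of $\mathcal U_0$ that serves this vector gives $\alpha$ a sum of at least $0.4\cdot10^{-j}-2|a|\ge10^{-j-1}$.
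\end{proof}

Take an $h$-system. Given $\alpha$, apply its second condition to $-\alpha$, and delete $T$ vertices of the resulting set $U$. This shows that $X$ is $(T,10^{-h}T)$-controlled. Since $10^{-h}\ge\delta$, we have a contradiction.
\end{proof}

Vertices with nearly equal neighborhoods in $S$ require a good set among themselves. The next lemma supplies one. Its last step is the cograph argument of Erd\H os and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:h}
There is an absolute constant $c_4$ such that every graph with at least $k^{c_4\log k}$ vertices has a good set.
\end{lemma}

\begin{proof}
Put $\kappa=10k^2$, $M=\kappa^{c_2}$ and $n=\lceil\kappa M^{c_1}\rceil^2$. Suppose that $G$ has no good set. For a vertex set $Z$, call $x,y\in Z$ \emph{close} if $|N_Z(x)\triangle N_Z(y)|\le3|Z|/\kappa$.

We claim that some vertex of any nonempty $Z$ is close to at least $|Z|/n^2$ vertices of $Z$, counting itself. If not, sample $n$ vertices of $Z$ independently. With probability more than $1/2$ no two samples are close, and in particular they are distinct. By Hoeffding's inequality we obtain an induced subgraph $H$ on $n$ vertices in which any two neighborhoods differ in at least $2n/\kappa$ vertices. Now
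\[
s_k(H)=n-k+1>n/\kappa\ge M^{c_1}\sqrt n,
\]
so Lemma~\ref{lem:pair} gives an $(M,w)$-pair $(S,Y)$ in $H$ with $|V(H)\setminus S|\le n/\kappa$. The uniform measure on $S$ satisfies the hypothesis of Lemma~\ref{lem:separated}. This produces a good set, a contradiction.

A cograph is a graph built from single vertices by disjoint unions and joins. We show by induction that, for $2^j<2k^2$, every set $Z$ with $|Z|\ge n^{2j}$ contains an induced cograph on $2^j$ vertices. The case $j=0$ is trivial. For the step, take $x$ as in the claim and find a cograph on $2^{j-1}<k^2$ vertices close to $x$, with vertex set $X_0$. Remove from $Z$ the set $X_0$ and all sets $N_Z(x)\triangle N_Z(y)$ with $y\in X_0$. At least $|Z|/2$ vertices remain, each complete or anticomplete to $X_0$. The larger of these two classes contains a second cograph on $2^{j-1}$ vertices, which completes the step.

Cographs are perfect, so one with at least $k^2$ vertices has a clique or independent set of size $k$. Such a set is good. Hence $|V(G)|<n^{2\lceil\log_2k^2\rceil}=k^{O(\log k)}$.
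\end{proof}

\begin{lemma}\label{lem:all}
There is an integer $M$, with $k\le M\le k^{O(\log k)}$, such that every $(M,w)$-pair is solvable.
\end{lemma}

\begin{proof}
Put $M_1=\lceil k^{\max\{c_3,c_4,1\}\log k}\rceil$ and $M=4M_1^2$. Suppose first that some $x\in Y$ satisfies $|N_S(x)\triangle N_S(y)|<3M_1w$ for all $y$ in an $M_1$-set $Y'\subseteq Y$. Delete these symmetric differences from $S$. We obtain $S'$, with $|S\setminus S'|\le3M_1^2w$, such that $d_{S'}$ is constant on $Y'$ and at least $\Delta(G[S'])+M_1$ there. Lemma~\ref{lem:h} gives a good set $W\subseteq Y'$, and $S'\cup W$ solves the pair.

Otherwise we can greedily choose $M_1$ vertices of $Y$ whose neighborhoods in $S$ pairwise differ in at least $3M_1w$ vertices. The sizes of these neighborhoods differ by at most $w$, so each one-sided difference has at least $M_1w$ elements. Lemma~\ref{lem:far} applies to the resulting $(M_1,w)$-pair.
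\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Delta(G)=0$ then $s_k(G)=0$, so let $\Delta(G)\ge1$. Assume first that $k>k_0$. Take $M$ from Lemma~\ref{lem:all} and put $r=M^{c_1}\sqrt{\Delta(G)}$. If $s_k(G)>r$, then Lemma~\ref{lem:pair} gives an $(M,w)$-pair $(S,Y)$ with $|V(G)\setminus S|+Mw\le r$. Solving it gives a good set that omits at most $r$ vertices, a contradiction. Thus
\[
s_k(G)\le M^{c_1}\sqrt{\Delta(G)}=k^{O(\log k)}\sqrt{\Delta(G)}.
\]
For $2\le k\le k_0$, use $s_k(G)\le s_{k_0+1}(G)+k_0$ and enlarge $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
It suffices to treat $k>k_0$. The bound on $h(k)$ is Lemma~\ref{lem:h}. For $C(k)$, take $M$ from Lemma~\ref{lem:all}. We may assume $|V(G)|\ge2M$. By pigeonhole, the degree varies by at most $2M$ on some $M$-set $Y$. Put $S=V(G)\setminus Y$ and $w=3M$, so that $d_S$ varies by at most $w$ on $Y$.

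Form $G'$ by erasing the edges inside $S$ and adding a set $S^*$ of $Mw$ new vertices, each with neighborhood $Y$. Then $(S\cup S^*,Y)$ is an $(M,w)$-pair in $G'$. Let $W$ solve it. The $k$ vertices of $Y$ with maximum degree in $G'[W]$ have equal degrees in $G[W\setminus S^*]$. This subgraph omits at most $3M^2+M=k^{O(\log k)}$ vertices of $G$.
\end{proof}

\end{document}
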